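\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{A direct proof of convergence of dissipative time reversal in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of the initial state of an acoustic wave in a
perfectly reflecting cavity from the pressure measured on a part of the wall.
Nguyen and Kunyansky showed that, under the geometric control condition, the
solution is given by a Neumann series built on time reversal with a
dissipative boundary condition. Their proof rests on the stabilization theorem
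of Bardos, Lebeau and Rauch, and through it on the Melrose--Sj\"ostrand
propagation theorem. We give a short proof that uses neither. Diffraction is
handled by an elementary inequality on the half-line, and the rays are supplied
by the superposition principle for the continuity equation. For zero initial
velocity, we also show that half of the control time suffices.
\end{abstract}

\maketitle

\section{Introduction}

In thermo- and photoacoustic tomography (TAT/PAT) one seeks the initial state
of an acoustic wave from the pressure recorded on a surface. If the object lies
in a cavity with perfectly reflecting walls, the wave never dies out, and the
classical time reversal fails. Stefanov and Yang \cite{SY} treated this case by
averaging time reversals, and Acosta and Montalto \cite{AM} by methods of
control theory. Nguyen and Kunyansky \cite{NK} reversed time with a boundary
condition that makes the error a damped wave. Their main result
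\cite[Theorem 4.6]{NK} is that the corresponding Neumann series (a device going
back to \cite{SU}) converges geometrically under the geometric control
condition (GCC), for both full and partial data. A local relative of this
method was analyzed by Chervova and Oksanen \cite{CO} for rays that reach the
detectors transversally and without earlier reflections.

The difficulty of the theorem is to show that every damped wave loses a fixed
fraction of its energy. In \cite{NK} this is quoted from Bardos, Lebeau and
Rauch \cite{BLR}, whose proof depends on the propagation of singularities along
generalized rays \cite{MS}. Later arguments replaced singularities by defect
measures \cite{GL,Le,BG,BL}; for recent accounts, see \cite{BDL1,BDL2} for the
Dirichlet condition and \cite{GLS,BS} for other conditions. Two steps are
laborious in this approach. One has to show that energy cannot creep along
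concave parts of the wall; for the Dirichlet condition this follows from the
sign of a boundary term, but in our problem the term has no sign. One then has
to pass from an equation for the measure to generalized rays. This is the
subject of the whole paper \cite{BDL2}, which allows rough coefficients.

In the present paper we prove the theorem of \cite{NK}, including the loss of
energy, without any propagation theorem at the boundary. We first show that, for
waves that dissipate almost nothing, the boundary values tend to zero in
$H^{1/2}$, which disposes of all lower order boundary terms. The first of the
two steps then reduces to integrating an ordinary differential equation against
an exponential (Lemma~\ref{L:ode}). For the second, we pass to coordinates in
which reflected rays are continuous, and apply Ambrosio's superposition
principle in $\mathbb R^{2d}$ (Lemma~\ref{L:ray}). No parametrix at the
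boundary, frequency decomposition, or analysis of higher order tangencies is
needed.

The rest of the argument is borrowed. The reduction to a damped wave is that of
\cite{NK}. The compactness--uniqueness scheme and the continuation across the
boundary at a non-diffractive point come from \cite{BLR}. The commutator
identities and the cutoffs at the glancing set are standard in the works on
defect measures cited above, and the compression of the normal momentum goes
back to \cite{MS}. Superposition in the presence of a boundary was proposed as
an open question, for rough coefficients, in \cite{BDL2}; we only deal with
smooth ones.

\section{Formulation of the problem and preliminaries}

\subsection{The direct problem and the time reversal}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with
smooth boundary and outward normal $\nu$, and let $c>0$ be smooth on
$\mathbb R^d$. Let $\Gamma\subset\partial\Omega$ be open and non-empty. Fix
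$\lambda\in C^\infty(\partial\Omega)$ that is positive on $\Gamma$ and vanishes
outside $\overline\Gamma$. On the real space
$\mathbb H=H^1(\Omega)\times L^2(\Omega)$ we use the energy semi-norm and the
norm
\[
|\mathbf h|^2=\int_\Omega\big(|\nabla h_0|^2+c^{-2}h_1^2\big)\,dx,\qquad
\|\mathbf h\|^2=|\mathbf h|^2+\int_\Omega h_0^2\,dx,\qquad \mathbf h=(h_0,h_1).
\]
For $\mathbf u\in\mathbb H$, let $u$ be the solution of
\[
u_{tt}=c^2\Delta u,\qquad \partial_\nu u=0,\qquad (u,u_t)|_{t=0}=\mathbf u .
\]
The data are $g=\Lambda_T\mathbf u=u|_{\Gamma\times[0,T]}$. The time reversal
operator of \cite{NK} is $Ag=(v,v_t)|_{t=0}$, where
\begin{equation}\label{E:rev}
v_{tt}=c^2\Delta v,\qquad \partial_\nu v-\lambda v_t=-\lambda g_t,\qquad
(v,v_t)|_{t=T}=0 .
\end{equation}
Solutions belong to $C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$ and
satisfy the equations weakly, that is, after testing with functions in
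$H^1(\Omega)$.

Let $\mathbb H_0$ consist of the pairs with $\int_{\partial\Omega}h_0=0$, and
let $\mathbb H_1\subset\mathbb H_0$ consist of those that also have $h_1=0$.
The projector $\Pi_0$ onto $\mathbb H_0$ subtracts from $h_0$ its boundary mean;
the projector $\Pi_1$ onto $\mathbb H_1$ does the same and replaces $h_1$ by
zero. Neither increases $|\cdot|$. By the Poincar\'e inequality and the trace
theorem, there is $C_P>1$ such that
\begin{equation}\label{E:poin}
|\mathbf h|\le\|\mathbf h\|\le C_P|\mathbf h|,\qquad \mathbf h\in\mathbb H_0 .
\end{equation}

\subsection{Rays and the geometric control condition}\label{S:rays}

The principal symbol of $P=\partial_t^2-c^2\Delta$ is $p=c^2|\xi|^2-\tau^2$.
Near $\partial\Omega$ we use normal coordinates $(s,y')$ of the metric
$c^{-2}dx^2$, where $|s|<s_0$ is the signed distance to the boundary, positive
in $\Omega$. Put $y=(t,y')$, and let $\sigma$ and $\eta=(\tau,\eta')$ be dual to
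$s$ and $y$. Then
\[
p=\sigma^2-r,\qquad r=\tau^2-|\eta'|_s^2,\qquad
H_p=2\sigma\partial_s+r_s\partial_\sigma-H_r,
\]
where $H_r=r_\eta\cdot\partial_y-r_y\cdot\partial_\eta$. Let
\[
\Sigma=\{p=0,\ \tau=-1,\ x\in\overline\Omega,\ 0<t<T\}.
\]
A point of $\Sigma$ with $s=0$ is \emph{hyperbolic} if $r>0$ and
\emph{glancing} if $r=0$. A glancing point with $r_s>0$ is \emph{diffractive}.
A \emph{generalized ray} \cite[Definition 24.3.7]{H} is a curve in $\Sigma$,
parametrized by $t$, such that:
\begin{itemize}
\item[(i)] at interior and diffractive points its velocity is $\frac12H_p$;
\item[(ii)] at the other glancing points its velocity is $-\frac12H_r$;
\item[(iii)] a hyperbolic point is an isolated contact with the boundary, at
which $\sigma$ jumps from $-\sqrt r$ to $\sqrt r$.
\end{itemize}
As in \cite{BLR}, a boundary point is \emph{non-diffractive} if the trajectory
of $H_p$ through it lies outside $\overline\Omega$ at some arbitrarily close
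times. Hyperbolic points are of this kind.

\begin{condition}[GCC]\label{C:gcc}
There is $T(\Omega,\Gamma)<\infty$ such that every generalized ray defined for
$0<t<T(\Omega,\Gamma)$ passes through a non-diffractive point over $\Gamma$.
\end{condition}

The time interval is open, as in \cite{BLR}; the closed interval is discussed in
Remark~\ref{R:end}. Unlike \cite{NK}, we do not assume that the contacts with
the boundary have finite order.

\subsection{Standard tools}

Besides basic semigroup and elliptic theory and the calculus of
pseudodifferential operators, we use four facts. None of them involves a
boundary. Pseudodifferential operators are classical and, unless stated
otherwise, have compactly supported kernels; their principal symbols are denoted
by the corresponding small letters.

\smallskip\noindent
(T1) \emph{Defect measures} \cite{G,Ta}. If $w_k\rightharpoonup0$ in
$H^1_{\rm loc}$ and $Pw_k\to0$ in $H^{-1}_{\rm loc}$, then there are a
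subsequence and a Radon measure $\mu\ge0$ on $\{p=0,\ |\tau|=1\}$ such that
$\langle Qw_k,w_k\rangle\to\int q\,d\mu$ for every $Q$ of order $2$.

\smallskip\noindent
(T2) \emph{Sharp G\aa rding inequality} \cite[Theorem 18.1.14]{H}. If $Q$ has
order $2$ and $q\ge0$, then
$\operatorname{Re}\langle Qf,f\rangle\ge-C\|f\|^2_{H^{1/2}}$.

\smallskip\noindent
(T3) \emph{Superposition} \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. Let $V$ be a
bounded Borel vector field on $\mathbb R^n$. Let $\varpi\ge0$ be a measure on
$(0,T)\times\mathbb R^n$ with time marginal $dt$, such that
$\int(\Phi_t+V\cdot\nabla\Phi)\,d\varpi=0$ for all $\Phi\in C_c^\infty$. Then
there is a probability measure $\mathsf P$ on the Lipschitz curves satisfying
$\dot\gamma=V(\gamma)$ a.e., such that
$\int\Phi\,d\varpi=\int\!\int_0^T\Phi(t,\gamma(t))\,dt\,d\mathsf P(\gamma)$ for
all Borel $\Phi\ge0$.

\smallskip\noindent
(T4) \emph{Unique continuation} \cite[Theorem 17.2.6]{H}. If
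$f\in H^2_{\rm loc}$ satisfies $|\Delta f|\le C|f|$ in a connected open set and
vanishes in a ball, then $f=0$.

\section{Well-posedness of the dissipative problem}

Consider the problem
\begin{equation}\label{E:damp}
w_{tt}=c^2\Delta w,\qquad \partial_\nu w+\lambda w_t=0,\qquad
(w,w_t)|_{t=0}=\mathbf h .
\end{equation}
Let $L\mathbf h=(h_1,c^2\Delta h_0)$, with domain
$\{\mathbf h\in H^2\times H^1:\ \partial_\nu h_0+\lambda h_1=0\}$. For large $a$
the operator $L-a$ is dissipative in $\mathbb H$, by Green's formula. It is also
onto, since inverting it amounts to a coercive Robin problem. By the
Lumer--Phillips theorem, $L$ generates a semigroup $S(t)$, which solves
\eqref{E:damp}. The weak solution is unique: if $\mathbf h=0$, testing the
equation for $\int_0^tw$ with $w$ shows that the energy of $\int_0^tw$ stays
zero.

For $\mathbf h$ in the dense subspace $\Dom L$ we have
$w\in H^2((0,T)\times\Omega)$ and
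\begin{equation}\label{E:energy}
\mathcal D(t,\mathbf h):=|\mathbf h|^2-|S(t)\mathbf h|^2
=2\int_0^t\!\!\int_{\partial\Omega}\lambda w_t^2 .
\end{equation}
Hence $\mathcal D(t,\cdot)$ is a non-negative continuous quadratic form on
$\mathbb H$, non-decreasing in $t$. The case $\lambda=0$ gives the direct
problem, whose energy is conserved.

Now let $w$ solve \eqref{E:damp} with $\mathbf h=(u(T),-u_t(T))$. Then
$v(t)=u(t)-w(T-t)$ is the unique solution of \eqref{E:rev}, so
\begin{equation}\label{E:err}
(I-A\Lambda_T)\mathbf u=(w(T),-w_t(T)),\qquad |\mathbf h|=|\mathbf u| .
\end{equation}

\section{Waves that dissipate almost no energy}

This section is devoted to the following statement.

\begin{prop}\label{P:main}
Let Condition~\ref{C:gcc} hold and $T\ge T(\Omega,\Gamma)$. If
$\mathbf h_k\rightharpoonup0$ in $\mathbb H$ and $\mathcal D(t,\mathbf h_k)\to0$
for every $t<T$, then $|\mathbf h_k|\to0$.
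\end{prop}

Suppose that it fails. After passing to a subsequence, rescaling and
approximating, we may assume that $|\mathbf h_k|\to2$ and
$\mathbf h_k\in\Dom L$. We write $w$ for the corresponding solutions of
\eqref{E:damp} and omit the index $k$. Then $w\rightharpoonup0$ in
$H^1((0,T)\times\Omega)$, so $w$ and its trace on $Y=(0,T)\times\partial\Omega$
tend to zero in $L^2$. By \eqref{E:energy}, $\sqrt\lambda\,w_t$ and
$\partial_\nu w$ tend to zero in $L^2_{\rm loc}(Y)$.

Near the boundary write $c^{-2}dx\,dt=\omega^2ds\,dy$, where $dy$ is a fixed
density on $Y$ and $\omega=1$ at $s=0$, and put $z=\omega w$. With primes
denoting $\partial_s$, problem \eqref{E:damp} becomes
\begin{equation}\label{E:z}
z''+R(s)z=0,\qquad z'(0)=c\lambda z_t(0)+\omega'z(0).
\end{equation}
Here $R(s)=-\partial_t^2+\Delta_s$ has principal symbol $r$, and $\Delta_s$ is a
symmetric elliptic operator on $\partial\Omega$. In particular, $z'(0)\to0$ in
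$L^2_{\rm loc}(Y)$. Below, $\langle\cdot,\cdot\rangle$ is the inner product of
$L^2(Y)$ and $\|\cdot\|_a$ is the norm of $H^a(Y)$.

\subsection{Boundary values}

\begin{lemma}\label{L:trace}
Let $\phi\in C_c^\infty(0,T)$ be real. For small $\varepsilon>0$,
\[
\limsup_{k\to\infty}\int_0^\varepsilon\|\phi z'\|_0^2\,ds\le C\varepsilon .
\]
Moreover, $\|\phi z(0)\|_{1/2}\to0$.
\end{lemma}

\begin{proof}
Put $\zeta=\phi z$. Then $f=\zeta''+R\zeta=[R,\phi]z$ is bounded in $L^2$. The
function $F(s)=\|\zeta'\|_0^2+\langle R\zeta,\zeta\rangle$ and its derivative
$\langle R'\zeta,\zeta\rangle+2\langle f,\zeta'\rangle$ are bounded in $L^1(ds)$,
so $|F|\le C$. Integrate the identity
\[
2\|\zeta'\|_0^2=F+\langle\zeta',\zeta\rangle'-\langle f,\zeta\rangle
\]
against $(1-s/2\varepsilon)_+$ over $s>0$. After an integration by parts, the
last two terms contribute $o(1)$, since $\zeta$ and $\zeta(0)$ tend to zero in
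$L^2$. This proves the first claim. The second follows from it and from
\[
\|\zeta(0)\|_{1/2}^2\le C\int_0^\varepsilon
\big(\|\zeta'\|_0+\varepsilon^{-1}\|\zeta\|_0\big)\|\zeta\|_1\,ds
\le C\sqrt\varepsilon+o(1). \qedhere
\]
\end{proof}

Thus every form of order one in $z(0)$ tends to zero. Furthermore, if $E$ is an
operator of order $2$ on $Y$ with real principal symbol $e$, then
\begin{equation}\label{E:gard}
|e|\le C\lambda\tau^2\quad\Longrightarrow\quad\langle Ez(0),z(0)\rangle\to0 .
\end{equation}
Indeed, $E-E^*$ has order one, and we can apply (T2) to
$-C\partial_t\phi^2\lambda\partial_t\pm E$, with $\phi=1$ on the time support of
$E$.

\subsection{The defect measure}

By Lemma~\ref{L:trace}, the trace theorem and a partition of unity in $t$, we can
extend $w$ to a real function in $H^1_{\rm loc}((0,T)\times\mathbb R^d)$ whose
exterior part tends to zero in $H^1$, locally in $t$. Since
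$\partial_\nu w\to0$, Green's formula gives $Pw\to0$ in $H^{-1}_{\rm loc}$. Let
$\mu$ be given by (T1), with the inner product of $L^2(c^{-2}dx\,dt)$. It is
supported over $\overline\Omega$, and it is even in $(\tau,\xi)$ because $w$ is
real. The energy of $w$ tends to $4$ at each $t<T$, and its symbol
$\tau^2+c^2|\xi|^2$ equals $2$ on $\supp\mu$. Hence the restriction of $\mu$ to
$\Sigma$ has time marginal $dt$.

A \emph{tangential operator} is a smooth, compactly supported family $Q(s)$ of
pseudodifferential operators on $Y$. If $Q$ has order $2-i-j$, with
$i,j\in\{0,1\}$, then
\begin{equation}\label{E:lim}
\int_0^{s_0}\langle QD_s^iz,D_s^jz\rangle\,ds\to\int q\,\sigma^{i+j}\,d\mu,
\qquad D_s=-\sqrt{-1}\,\partial_s .
\end{equation}
To see this, take in local coordinates an operator $\Theta$ of order zero whose
symbol is $1$ near $\{p=0\}$ and $0$ in a conic neighborhood of $\{\eta=0\}$.
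Then $z-\Theta z\to0$ in $H^1_{\rm loc}$, the region $s<0$ contributes $o(1)$,
and $Q\Theta$ is pseudodifferential in all variables
\cite[Theorem 18.1.35]{H}. So (T1) applies. By \eqref{E:lim} and
Lemma~\ref{L:trace}, $\sigma=0$ holds $\mu$-a.e.\ on $\{s=0\}$. In other words,
\emph{the hyperbolic points form a $\mu$-null set.}

From now on we keep only the restriction of $\mu$ to $\Sigma$. Symbols will be
given as real compactly supported functions on $\{\tau=-1\}$, and extended by
homogeneity to $\tau<0$ and by zero elsewhere.

For tangential $Q$, equation \eqref{E:z} gives
\begin{align*}
\big(\langle Qz',z\rangle-\langle Qz,z'\rangle\big)'
&=\langle Q'z',z\rangle-\langle Q'z,z'\rangle+\langle[R,Q]z,z\rangle,\\
\big(\langle Qz',z'\rangle+\langle QRz,z\rangle\big)'
&=\langle Q'z',z'\rangle+\langle(QR)'z,z\rangle-\langle[R,Q]z',z\rangle .
\end{align*}
Take $Q=Q_0$ of order $1$ in the first identity and $Q=Q_1$ of order $0$ in the
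second, and integrate over $s>0$. The principal symbol of $[R,Q]$ is $-iH_rq$.
Thus, by \eqref{E:lim}, the right sides tend to $i\int H_pq_0\,d\mu$ and
$\int H_p(q_1\sigma)\,d\mu$, respectively. By the boundary condition in
\eqref{E:z}, the first boundary term is, up to $o(1)$, a form in $z(0)$ with
principal symbol $-2ic\lambda\tau q_0$. It tends to zero by \eqref{E:gard}.
Since $z'(0)\to0$, we obtain
\begin{equation}\label{E:comm}
\int H_pq_0\,d\mu=0,\qquad
\int H_p(q_1\sigma)\,d\mu=-\lim_{k\to\infty}\langle Q_1Rz,z\rangle\big|_{s=0}.
\end{equation}

\begin{lemma}\label{L:transport}
Let $q\in C_c^\infty((0,T)\times T^*\mathbb R^d)$. If $q|_{s=0}$ is even in
$\sigma$, or if its support lies over $\Gamma$, then $\int H_pq\,d\mu=0$.
\end{lemma}

\begin{proof}
For $q$ supported over $\Omega$ this follows from $\langle[P,Q]w,w\rangle=0$, so
we may assume that $q$ is supported in $|s|<s_0$. Convolve $q$ in $\sigma$ with
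even polynomials that form an approximate identity on a large interval. This
preserves both hypotheses and approximates $q$ in $C^1$ near $\Sigma$. We may
therefore take $q$ polynomial in $\sigma$. Division by $p=\sigma^2-r$ replaces
$q$ by $q_0+q_1\sigma$ without changing $H_pq$ on $\Sigma$. Here $q_1|_{s=0}$ is
either zero or supported over $\Gamma$, so $|q_1r|\le C\lambda\tau^2$ at $s=0$.
Now use \eqref{E:comm} and \eqref{E:gard}.
\end{proof}

\subsection{Diffractive points}

The last term in \eqref{E:comm} has no sign, because $R(0)$ has none. We will
bound the contribution of the negative part of $R(0)$ by the following
inequality.

\begin{lemma}\label{L:ode}
Let $\alpha\ge0$ and $\ell>0$, and suppose that
$\zeta''-\alpha^2\zeta=f-s\psi$ on $(0,\infty)$, with $\zeta\in H^2$ and
$f,\psi\in L^2$. Then
\[
\alpha|\zeta(0)|\le|\zeta'(0)|+\tfrac13\ell^{3/2}\|\zeta\|_{L^2}
+\tfrac12\ell^{-3/2}\|\psi\|_{L^2}+\ell^{-1/2}\|f\|_{L^2}.
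\]
\end{lemma}

\begin{proof}
Let $\beta=\max(\alpha,\ell)$. Integration by parts gives
\[
\beta\zeta(0)=-\zeta'(0)+\int_0^\infty
\big[(\beta^2-\alpha^2)\zeta+s\psi-f\big]e^{-\beta s}\,ds .
\]
Multiply by $\vartheta=\alpha/\beta\le1$, and use
$\|e^{-\beta s}\|_{L^2}=(2\beta)^{-1/2}$ and
$\|se^{-\beta s}\|_{L^2}=\frac12\beta^{-3/2}$. The coefficient of
$\|\zeta\|_{L^2}$ is zero if $\alpha\ge\ell$. Otherwise it equals
$\ell^{3/2}\vartheta(1-\vartheta^2)/\sqrt2\le\ell^{3/2}/3$.
\end{proof}

\begin{lemma}\label{L:diff}
The diffractive points form a $\mu$-null set.
\end{lemma}

\begin{proof}
Let $G\subset\Sigma$ be the glancing set. Given a diffractive point, choose a
tangential symbol $b_0$ equal to $1$ near it, such that
$\kappa\le r_s\le\frac65\kappa$ on $\supp b_0$ for some $\kappa>0$. We have to
show that $m=\int_Gb_0^2\,d\mu$ is zero. Let $\chi\in C_c^\infty(\mathbb R)$
equal $1$ near $0$. Put $b=b_0\chi(s/\varepsilon)\chi(r/\varepsilon)$ and $Z=Bz$,
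where $B$ is tangential of order zero with principal symbol $b$.

On $\Sigma$ we have $H_ps=2\sigma$, $H_pr=2\sigma r_s$ and $\sigma^2=r$. Hence,
as $\varepsilon\to0$, we have $b\to b_01_G$ and $\sigma H_pb\to0$, pointwise and
boundedly on $\Sigma$. Apply \eqref{E:comm} with $Q_1=B^*B$, noting that
$H_p(b^2\sigma)=b^2r_s+2b\sigma H_pb$ and that $B^*[B,R]$ has order one. We get
\begin{equation}\label{E:lower}
\kappa m\le\int_Gb_0^2r_s\,d\mu
=-\lim_{\varepsilon\to0}\lim_{k\to\infty}\langle R(0)Z(0),Z(0)\rangle .
\end{equation}

To bound the right side from above, write $R(s)=R(0)+sR_1(s)$. Then
\[
Z''+R(0)Z=f-sR_1Z,\qquad f=2B'z'+B''z+[R,B]z .
\]
Extend $Z$ by zero to $(0,\infty)\times\mathbb R\times\partial\Omega$, and let
$M=(C-\frac12\partial_t^2-\frac12\Delta_0)^{1/2}\ge1$, with $C$ large. The
Fourier transform in $t$ and the eigenfunctions of $\Delta_0$ diagonalize both
$R(0)$ and $M$. On each mode where $R(0)=-\alpha^2\le0$, apply Lemma~\ref{L:ode}
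with $\ell^3=\kappa M^2$. Summing over the modes by Minkowski's inequality, we
obtain for the negative part $R(0)_-$
\[
\|R(0)_-^{1/2}Z(0)\|_0\le\|Z'(0)\|_0+\frac{\sqrt\kappa}3\|MZ\|_{L^2}
+\frac1{2\sqrt\kappa}\|M^{-1}R_1Z\|_{L^2}+\kappa^{-1/6}\|M^{-1/3}f\|_{L^2}.
\]
Let $k\to\infty$, and then $\varepsilon\to0$. The first term on the right tends
to zero. So does the last one, since $f$ is bounded in $L^2$ and $M^{-1}f\to0$
by \eqref{E:lim}. Locally, $M^{\pm2}$ are pseudodifferential, with principal
symbols equal to $1$ on $G$. Thus \eqref{E:lim} also gives
\[
\|MZ\|_{L^2}^2\to m,\qquad
\|M^{-1}R_1Z\|_{L^2}^2\to\int_Gb_0^2r_s^2\,d\mu\le\big(\tfrac65\kappa\big)^2m .
\]
Together with \eqref{E:lower}, this yields
$\sqrt{\kappa m}\le(\frac13+\frac35)\sqrt{\kappa m}
=\frac{14}{15}\sqrt{\kappa m}$. Therefore $m=0$.
\end{proof}

\subsection{A ray in the support of the measure}

\begin{lemma}\label{L:ray}
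The support of $\mu$ contains a generalized ray defined for $0<t<T$.
\end{lemma}

\begin{proof}
Choose a smooth $\theta(s)$ that is positive for $s>0$, equals $s$ near $0$, and
equals $1$ near $s_0$. Let $\pi$ be the map of the phase space that replaces
$\sigma$ by $\theta(s)\sigma$; it is the identity away from the boundary. It is
a diffeomorphism over $\Omega$, and on $\Sigma$ it identifies only the
hyperbolic points that differ by the sign of $\sigma$.

Let $\Sigma'$ be $\Sigma$ with the hyperbolic and diffractive points removed. It
has full measure. Define a bounded Borel field $V$ on $\mathbb R^{2d}$ as the
$(x,\xi)$-part of $\pi_*(\frac12H_p)$ on $\pi(\Sigma')$, and as zero elsewhere.
For smooth $\Phi$, the function $\Phi\circ\pi$ does not depend on $\sigma$ at
$s=0$. So Lemma~\ref{L:transport}, with a cutoff in $|\xi|$, shows that
$\varpi=\pi_*\mu$ satisfies the hypothesis of (T3). Hence there is a Lipschitz
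integral curve $\gamma$ of $V$ such that
\begin{equation}\label{E:ae}
(t,\gamma(t))\in\pi(\Sigma'\cap\supp\mu)\quad\text{for a.e. }t .
\end{equation}
By continuity, $(t,\gamma(t))\in\pi(\supp\mu)$ for all $t\in(0,T)$. Except at
hyperbolic points, the curve has a unique lift to $\supp\mu$. We claim that this
lift is a generalized ray.

Over $\Omega$ it is a trajectory of $\frac12H_p$. Near the boundary, $s$,
$s\sigma$, $y$ and $\eta$ are Lipschitz, $\sigma^2=r$, and almost everywhere
\[
\dot s=\sigma,\qquad (s\sigma)^{\textstyle\cdot}=r+\tfrac12sr_s,\qquad
(\dot y,\dot\eta)=-\tfrac12H_r,\qquad \dot r=\sigma r_s .
\]
The third equation has a continuous right side, so it holds everywhere. Let
$s(t_0)=0$. There are three cases.

If $r(t_0)>0$, then $s\sigma$ is strictly increasing near $t_0$, and so has the
sign of $t-t_0$. This is the reflection (iii).

Let $r(t_0)=0$ and $r_s(t_0)>0$. Near $t_0$ we have $\ddot s=\frac12r_s>0$
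wherever $s>0$, so $s$ cannot be positive between two zeros. The zeros near
$t_0$ therefore form an interval, which has length zero by \eqref{E:ae}. The
lift is continuous at $t_0$ and follows $\frac12H_p$ on both sides, which gives
(i).

Let $r(t_0)=0$ and $\kappa=-r_s(t_0)\ge0$. As in \cite[Section 24.3]{H}, we use
a differential inequality. The function $e=r+\kappa s\ge\sigma^2$ vanishes at
$t_0$ and satisfies
\[
|\dot e|=|\sigma|\,|r_s+\kappa|\le C|t-t_0|\sqrt e .
\]
Thus $|\sigma|\le\sqrt e\le C|t-t_0|^2$. It follows that $\dot s=\dot\sigma=0$
at $t_0$, which gives (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:main}}]
By Lemma~\ref{L:ray} and Condition~\ref{C:gcc}, the closed set $\supp\mu$
contains a non-diffractive point over $\Gamma$. By Lemma~\ref{L:transport},
$\int H_pq\,d\mu=0$ for \emph{all} $q$ supported near this point. Hence
$\supp\mu$ is locally invariant there under the flow of $H_p$. The trajectory
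through the point leaves $\overline\Omega$, while $\mu$ is supported over
$\overline\Omega$. This is a contradiction.
\end{proof}

\section{Solution of the inverse problem}

\subsection{Contraction and the Neumann series}

Let $\delta(T)\le1$ be the least constant such that
$|S(T)\mathbf h|\le\delta(T)|\mathbf h|$ for all $\mathbf h\in\mathbb H$.

\begin{lemma}\label{L:contr}
If Condition~\ref{C:gcc} holds and $T\ge T(\Omega,\Gamma)$, then $\delta(T)<1$.
\end{lemma}

\begin{proof}
Since $S(t)$ fixes the pair $(1,0)$, we can work with the semigroup $\Pi_0S(t)$
on the Hilbert space $(\mathbb H_0,|\cdot|)$. The subspaces
$N_t=\{\mathbf h\in\mathbb H_0:\mathcal D(t,\mathbf h)=0\}$ decrease with $t$.
We first show that $N_T=0$.

Some $N_t$ with $t<T$ has finite dimension, since otherwise an orthonormal
sequence $\mathbf h_k\in N_{T-1/k}$ would contradict Proposition~\ref{P:main}.
Hence $N_{t_1}=N_{t_2}=:N$ has finite dimension for some $t_1<t_2<T$. For
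$0\le t\le t_2-t_1$ we have $\Pi_0S(t)N_{t_2}\subset N_{t_1}$. So $N$ is
invariant under the semigroup and, being finite dimensional, lies in $\Dom L$.

If $N\ne0$, its complexification contains an eigenvector $\mathbf h$ of
$\Pi_0L$. That is, $h_1=ah_0+\mathrm{const}$ and $c^2\Delta h_0=ah_1$ for some
$a\in\mathbb C$. By \eqref{E:energy}, $\lambda h_1=0$, and hence
$\partial_\nu h_0=0$, on $\partial\Omega$. Thus $c^2\Delta h_1=a^2h_1$, and $h_1$
has zero Cauchy data on $\Gamma$. Extending $h_1$ by zero across $\Gamma$ and
using (T4), we get $h_1=0$. Then $h_0$ is harmonic with zero Neumann data, so
$\mathbf h=0$. This contradiction shows that $N_T\subset N=0$.

If $\delta(T)=1$, there are $\mathbf h_k\in\mathbb H_0$ with $|\mathbf h_k|=1$
and $\mathcal D(T,\mathbf h_k)\to0$. By weak lower semi-continuity, every weak
limit point lies in $N_T$. So $\mathbf h_k\rightharpoonup0$, which again
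contradicts Proposition~\ref{P:main}.
\end{proof}

For $j=0,1$, the partial sums of the Neumann series
$\sum_n(I-\Pi_jA\Lambda_T)^n\Pi_jAg$ are computed by
\begin{equation}\label{E:iter}
\mathbf u^{(0)}=0,\qquad
\mathbf u^{(k+1)}=(I-\Pi_jA\Lambda_T)\mathbf u^{(k)}+\Pi_jAg .
\end{equation}
The cases $j=0$ and $j=1$ of the next theorem are Theorems 4.6 and 4.10 of
\cite{NK}.

\begin{theorem}\label{T:main}
Let Condition~\ref{C:gcc} hold and $T\ge T(\Omega,\Gamma)$, so that
$\delta(T)<1$. For $j\in\{0,1\}$, $\mathbf u\in\mathbb H_j$ and
$g=\Lambda_T\mathbf u$, the iterations \eqref{E:iter} satisfy
\[
\|\mathbf u-\mathbf u^{(k)}\|\le C_P\,\delta(T)^k\|\mathbf u\|,\qquad k\ge0 .
\]
\end{theorem}

\begin{proof}
By induction,
$\mathbf u-\mathbf u^{(k)}=[\Pi_j(I-A\Lambda_T)]^k\mathbf u\in\mathbb H_j$. By
\eqref{E:err}, each factor multiplies the semi-norm by at most $\delta(T)$. It
remains to use \eqref{E:poin}.
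\end{proof}

Since $\delta(T_1+T_2)\le\delta(T_1)\delta(T_2)$, the error of the first
approximation $\Pi_jAg$ also decays exponentially as $T\to\infty$.

\subsection{The measurement time}

The remaining statements are not needed for Theorem~\ref{T:main}. In TAT/PAT the
initial velocity is zero. For this case it was observed numerically in \cite{NK}
that half of the control time is enough, as it is for the algorithms of
\cite{SY,CO}. This follows from Lemma~\ref{L:contr} and the duality between
forward and backward damped waves, which is also used in \cite{CO}.

\begin{theorem}\label{T:half}
Let Condition~\ref{C:gcc} hold and $2T\ge T(\Omega,\Gamma)$. Then the estimate
of Theorem~\ref{T:main} holds for $j=1$, with $\delta(T)$ replaced by
$\big(\frac12+\frac12\delta(2T)\big)^{1/2}<1$.
\end{theorem}

\begin{proof}
Let $w$ solve \eqref{E:damp}. By Green's formula and density, the quantity
\[
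\int_\Omega\big(\nabla w(t)\cdot\nabla w(2T-t)-c^{-2}w_t(t)\,w_t(2T-t)\big)\,dx
\]
does not depend on $t$. Comparing $t=T$ with $t=0$, we get
\[
\|\nabla w(T)\|_{L^2}^2-\|c^{-1}w_t(T)\|_{L^2}^2\le\delta(2T)|\mathbf h|^2 .
\]
Adding $|S(T)\mathbf h|^2\le|\mathbf h|^2$ gives
$2\|\nabla w(T)\|_{L^2}^2\le(1+\delta(2T))|\mathbf h|^2$. By \eqref{E:err}, this
is the required bound for $\Pi_1(I-A\Lambda_T)$.
\end{proof}

\begin{remark}\label{R:end}
A footnote in \cite{NK} describes the GCC with the closed interval
$[0,T(\Omega,\Gamma)]$. With that reading, our theorems cover $j=1$ for
$T\ge T(\Omega,\Gamma)$, and $j=0$ for $T>T(\Omega,\Gamma)$. The one remaining
case is false, as the following example shows. It is a version of the borderline
case of Kadec's $1/4$ theorem.

Let $\Omega$ be the unit disc, $\Gamma=\partial\Omega$, $c=\lambda=1$ and $T=2$.
The GCC holds on $[0,2]$. Geometric convergence for $j=0$ would make
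$\Pi_0A\Lambda_T$ invertible on $\mathbb H_0$. For smooth $u$, the energy
identity for \eqref{E:rev} gives $|Ag|^2\le\frac12\|g_t\|_{L^2}^2$, so we would
have $|\mathbf u|\le C\|g_t\|_{L^2}$.

Let $k_n=(n+\frac14)\pi+O(1/n)$ be the positive zeros of the Bessel function
$J_1$. For $\frac12<\varrho<1$, define $a_n\asymp\varrho^nn^{-1/2}$ by
$\sum_{n\ge0}a_n\zeta^n=(1-\varrho\zeta)^{-1/2}$, and take a solution with
\[
u_t=\sum_{n\ge1}(-1)^na_n\frac{J_0(k_n|x|)}{J_0(k_n)}\sin\big(k_n(t-1)\big).
\]
Its energy $\pi\sum_{n\ge1} a_n^2$ tends to infinity as $\varrho\to1$. On the
other hand, $g_t$ is odd about $t=1$, and for $t=2-\varphi/\pi$ with
$0<\varphi<\pi$,
\[
g_t=\operatorname{Im}\big[e^{i(\pi-\varphi)/4}
(1-\varrho e^{-i\varphi})^{-1/2}\big]+O(1).
\]
The bracket is real when $\varrho=1$. Its imaginary part is therefore at most
$C\min\{(1-\varrho)^{-1/2},(1-\varrho)\varphi^{-3/2}\}$ in absolute value, and
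$\|g_t\|_{L^2}$ stays bounded.
\end{remark}

\section{Conclusions}

We have derived the convergence of the dissipative time reversal, for full and
partial data, from integration by parts, an inequality on the half-line, and
four standard facts that do not involve a boundary. Along the way we obtained a
direct proof of the stabilization theorem of \cite{BLR} for the boundary
condition $\partial_\nu w+\lambda w_t=0$. As in \cite{BLR}, the argument
proceeds by contradiction and gives no explicit value of $\delta(T)$.

\begin{thebibliography}{99}

\bibitem{AM} S. Acosta and C. Montalto, \emph{Multiwave imaging in an enclosure
with variable wave speed}, arXiv:1501.07808.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser,
2008.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient
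conditions for the observation, control, and stabilization of waves from the
boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BS} S. Ben Said, \emph{On the wave of Klein--Gordon type: propagation
equation at a boundary and interior observability}, arXiv:2607.24839.

\bibitem{BDL1} N. Burq, B. Dehman and J. Le Rousseau, \emph{Measure and
continuous vector field at a boundary I: propagation equations and wave
observability}, arXiv:2407.02255.

\bibitem{BDL2} N. Burq, B. Dehman and J. Le Rousseau, \emph{Measure and
continuous vector field at a boundary II: geodesics and support propagation},
arXiv:2407.02259.

\bibitem{BG} N. Burq and P. G\'erard, \emph{Condition n\'ecessaire et suffisante
pour la contr\^olabilit\'e exacte des ondes}, C. R. Acad. Sci. Paris S\'er. I 325
(1997), 749--752.

\bibitem{BL} N. Burq and G. Lebeau, \emph{Mesures de d\'efaut de compacit\'e,
application au syst\`eme de Lam\'e}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001),
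817--870.

\bibitem{CO} O. Chervova and L. Oksanen, \emph{Time reversal method with
stabilizing boundary conditions for photoacoustic tomography}, arXiv:1605.07817.

\bibitem{GLS} J. Galkowski, D. Lafontaine and E. A. Spence, \emph{Local absorbing
boundary conditions on fixed domains give order-one errors for high-frequency
waves}, arXiv:2101.02154.

\bibitem{G} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial
Differential Equations 16 (1991), 1761--1794.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of
eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993), 559--607.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{Le} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and
Geometric Methods in Mathematical Physics, Kluwer, 1996, 73--109.

\bibitem{MS} R. B. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary
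value problems I, II}, Comm. Pure Appl. Math. 31 (1978), 593--617; 35 (1982),
129--168.

\bibitem{NK} L. V. Nguyen and L. Kunyansky, \emph{A dissipative time reversal
technique for photo-acoustic tomography in a cavity}, arXiv:1507.01324.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Thermoacoustic tomography with
variable sound speed}, Inverse Problems 25 (2009), 075011.

\bibitem{SY} P. Stefanov and Y. Yang, \emph{Multiwave tomography in a closed
domain: averaged sharp time reversal}, arXiv:1412.8262.

\bibitem{Ta} L. Tartar, \emph{H-measures, a new approach for studying
homogenisation, oscillations and concentration effects in partial differential
equations}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.

\end{thebibliography}
\end{document}
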